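\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{problem}[subsection]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ell}{\mathbf E}
\newcommand{\bA}{\mathbf A}
\newcommand{\CK}{\mathcal K}
\newcommand{\CT}{\mathcal T}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\rank}{rk}

\title[The Shapiro conjecture and pseudo-holomorphic curves]
{The Shapiro and Shapiro conjecture fails\\ for pseudo-holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

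\begin{document}

\begin{abstract}
The total reality conjecture for meromorphic functions asserts that an
irreducible real curve of genus $g$ and bi-degree $(d,d)$, $d>1$, on the
ellipsoid cannot have $2g+2d-2$ real cusps. We show that, for
pseudo-holomorphic curves, it holds in degree $d$ if and only if $d\le4$.
There are counterexamples for all $d\ge5$ and $0\le g\le\alpha d^{4/3}$,
where $\alpha>0$ is a constant. In particular, the Eremenko--Gabrielov
theorem (the case $g=0$) is false in the symplectic category.
\end{abstract}

\maketitle

\section{Introduction}

A rational function whose critical points are all real becomes real after a
M\"obius transformation of the target. This is the first case of the total
reality conjecture of B.~and M.~Shapiro. It was proved by A.~Eremenko and
A.~Gabrielov~\cite{EG}; the whole conjecture, which deals with rational curves
in~$\PP^n$, was proved by E.~Mukhin, V.~Tarasov, and A.~Varchenko~\cite{MTV}
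and, by another method, by J.~Levinson and K.~Purbhoo~\cite{LP}. T.~Ekedahl,
B.~Shapiro, and M.~Shapiro asked whether the genus of the source matters.

\begin{problem}[see~\cite{ESS}]\label{problem}
Let $C$ be a compact Riemann surface of genus~$g$ with a real structure~$c$,
and let $f\colon C\to\PP^1$ be a holomorphic map of degree~$d$ whose critical
points are simple and real and whose critical values are distinct. Does
$\PP^1$ always have a real structure that makes $f$ real?
\end{problem}

This is a question about cuspidal curves on the \emph{ellipsoid}~$\Ell$,
\emph{i.e.}, on $\PP^1\times\PP^1$ with the involution
$\conj(z,w)=(\bar w,\bar z)$. Put $\bar f(t)=\overline{f(c(t))}$. If $f$ is a
counterexample, the image of $(f,\bar f)\colon C\to\Ell$ is a real curve of
bi-degree $(d,d)$ and genus~$g$ with $2g+2d-2$ real cusps. The answer has been
given in the affirmative in the following cases:
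\begin{itemize}
\item[--] $g=0$, see~\cite{EG};
\item[--] $d\le4$, see~\cite{ESS,DE};
\item[--] $g>\frac13(d-1)(d-3)$, see~\cite{ESS}, improved by
A.~Degtyarev~\cite{D} to $g>\frac14d^2+O(d)$;
\item[--] $g>\frac19d^2+O(d)$, provided that the image has mild singularities,
see B.~Shapiro~\cite{Sh}.
\end{itemize}

The approach of~\cite{DE,D} is to prohibit the curve by means of the topology
of real algebraic varieties. In~\cite{D}, the curve is even replaced from the
start with a pseudo-holomorphic one, having nodes and ordinary cusps only. The
purpose of this paper is to find out whether this approach can lead to total
reality.

An almost complex structure~$J$ on~$\Ell$ is \emph{real} if it is tamed by the
standard symplectic form and $\conj$ is $J$-anti-holomorphic. A \emph{real
pseudo-holomorphic curve} is a $\conj$-invariant image of a generically
injective $J$-holomorphic map $C\to\Ell$, where $J$ is real and $C$ is a
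\emph{connected} compact Riemann surface. Its genus is that of~$C$. We always
assume that the singular points are nodes and ordinary cusps and that $J$ is
integrable near them. Such a curve is called \emph{extremal of type $(g,d)$} if
it has genus~$g$, bi-degree $(d,d)$ with $d\ge2$, and $2g+2d-2$ real cusps. Our
main results are the next two theorems.

\begin{theorem}\label{th.main}
Extremal pseudo-holomorphic curves of bi-degree $(d,d)$ exist if and only if
$d\ge5$. For each $d\ge5$, there is a rational one.
\end{theorem}

\begin{theorem}\label{th.genus}
An extremal pseudo-holomorphic curve of type $(g,d)$ exists whenever
$$
d\ge\max\{10,\,3g+4\}\qquad\text{or}\qquad d\ge45\,(g^{1/4}+8)^3.
$$
Hence, there is a constant $\alpha>0$ such that extremal curves exist for all
$d\ge5$ and $0\le g\le\alpha d^{4/3}$.
\end{theorem}

In all examples, $J$ can be chosen arbitrarily $C^0$-close to the standard
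structure and so that the generatrices of both rulings are $J$-holomorphic.
Thus, the curve still has the form $(f,\bar f)(C)$, where $f$ is a ramified
covering of degree~$d$ with all critical points real. The smallest example is
distinguished from algebraic curves by its real part alone.

\begin{corollary}\label{cor.front}
There is a closed curve with eight cusps and eight transversal
self-intersections in the sphere $\Ell_\RR$ which is the real part of a
pseudo-holomorphic curve of bi-degree $(5,5)$, but is not smoothly isotopic to
the real part of any algebraic curve of this bi-degree.
\end{corollary}

\begin{remark}
For the pairs $(g,d)$ above, total reality cannot follow from any restriction
that is valid for real pseudo-holomorphic curves. This includes the
restrictions coming from the homology of ramified coverings, complex
orientations, and quasi-positivity of braids. (The topology used
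in~\cite{EG,LP} is that of spaces of algebraic functions.) We do not address
Problem~\ref{problem} itself for $g>0$, and we do not know the true order of
the maximal genus of an extremal curve: it lies between $d^{4/3}$ and~$d^2$.

Algebraically unrealizable real pseudo-holomorphic curves are known in other
settings, see, \emph{e.g.}, \cite{FO,BB,O2}. Our construction uses
S.~Yu.~Orevkov's correspondence~\cite{O1} between such curves and braids. The
passage from the second Hirzebruch surface to the ellipsoid is also a known
device, \emph{cf.}~\cite{Ma}. The new ingredients are the identity in
Lemma~\ref{braid} and the use of the resulting curve as a local model.
\end{remark}

\subsection{Contents of the paper}
In \S\ref{S.reduction}, the existence statements are reduced to the
construction of certain multisections of a line bundle. The basic example,
of degree five, is built in \S\ref{S.five}, and the others are derived from it
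in \S\ref{S.all}. In \S\ref{S.small}, we rule out the degrees $d\le4$ and thus
complete the proof of Theorem~\ref{th.main}.

\section{The reduction}\label{S.reduction}

\subsection{}\label{s.admissible}
Let $N$ be the total space of the bundle $\mathcal O(2)=T\PP^1$. It has charts
$(x,y)$ and $(x',y')=(-1/x,\,y/x^2)$, the real structure
$(x,y)\mapsto(\bar x,\bar y)$, and an action of $\mathit{PSL}_2(\RR)$. Its real
holomorphic sections are the graphs of real polynomials of degree at most two;
we call them \emph{parabolas}.

An \emph{admissible curve} is a compact conjugation invariant subset
$B\subset N$ with the following properties:
\begin{enumerate}
\item away from finitely many \emph{singular points}, $B$ is locally the graph
of a smooth section;
\item near each singular point, $B$ is a holomorphic curve, and each of its
branches is either the graph of a holomorphic section or a real ordinary cusp
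with nonvertical tangent.
\end{enumerate}
Separating the branches, we obtain a closed surface~$C$ and a ramified covering
$x\colon C\to\PP^1$; we give $C$ the induced complex structure. The critical
points of~$x$ are simple, and they are precisely the cusps. We say that $B$ is
\emph{of type $(g,d)$} if $C$ is connected of genus~$g$ and $\deg x=d$. In this
case $B$ has $2g+2d-2$ real cusps, by the Riemann--Hurwitz formula.

\subsection{}\label{s.moves}
We use two kinds of local modifications, always performed in a conjugation
invariant way.

\emph{Perturbation.} Any union of branches at a singular point $(x_0,y_0)$ can
be replaced with a sufficiently close holomorphic curve. Indeed, over a small
annulus about~$x_0$ the sheets of~$B$ are disjoint, and there the new sheets can
be joined to the old ones by a cut-off function. In particular, each branch can
be shifted in the $y$-direction by its own small constant. After generic
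shifts, all singular points are nodes and cusps, and the type is unchanged.

\emph{Straightening.} Let $x_0\in\RR\cup\infty$. Using a cut-off function, one
can make constant near~$x_0$ all sheets passing through the nonsingular points
of the fiber over~$x_0$. Then $B$ is holomorphic over a whole disk about~$x_0$.
If the fiber consists of $d$ distinct real points, the $d$ constants can be any
prescribed distinct real numbers, as the space of increasing sequences is
convex.

\begin{lemma}\label{transfer}
If there is an admissible curve of type $(g,d)$, $d\ge2$, then there is an
extremal curve of type $(g,d)$. The structure~$J$ can be chosen arbitrarily
$C^0$-close to the standard one and so that all generatrices are
$J$-holomorphic.
\end{lemma}

\begin{proof}
We can assume that the singular points of the admissible curve~$B$ are nodes
and cusps and that they lie over a disk $|x|<R$. Pick a smooth real function
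$\psi(|x|)$ equal to~$0$ for $|x|\le R$ and to~$1$ for $|x|\ge2R$, and let
$$
\Phi=(\varphi_+,\varphi_-),\qquad
\varphi_\pm(x,y)=x\pm\frac{iy}{1\mp i\psi y/x}.
$$
One has $\varphi_\pm=x\pm iy$ for $|x|\le R$ and $-1/\varphi_\pm=x'\pm iy'$ for
$|x|\ge2R$. Thus, $\Phi$ is an equivariant diffeomorphism of a neighborhood of
the zero section of~$N$ onto a neighborhood of the diagonal in~$\Ell$, and it
is holomorphic over $|x|<R$.

For small $\epsilon>0$, consider the map
$(f,\bar f)=\Phi(x,\epsilon y)\colon C\to\Ell$. Its image has bi-degree $(d,d)$
and the same singularities as~$B$. The map~$f$ is holomorphic in a fixed
neighborhood of the preimages of the singular points, which contains all
critical points of~$x$, and $f\to x$ in the $C^1$-topology as $\epsilon\to0$.
Hence, $df$ carries the complex structure of~$C$ to a complex structure~$J_1$
on the first summand of $T\Ell=T\PP^1\oplus T\PP^1$, defined along the image.
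It is standard near the singular points and uniformly close to the standard one
elsewhere. Extend $J_1$ to~$\Ell$ with the same two properties, and put
$J_2=-\conj_*J_1\conj_*$ on the second summand. Then $J=J_1\oplus J_2$ is real,
the generatrices are $J$-holomorphic, and so is the equivariant map
$(f,\bar f)$.
\end{proof}

\section{A rational curve of degree five}\label{S.five}

\subsection{}\label{s.braids}
Let $Y=\{0,1,i,-1,-i\}\subset\CC$, and let $\mathbb B_5$ be the fundamental
group, based at~$Y$, of the space of five-point subsets of~$\CC$. Braids are
multiplied from left to right, as paths. The center of~$\mathbb B_5$ is
generated by the full counterclockwise twist~$\Delta^2$, whose exponent sum
is~$20$.

For $k\in\ZZ/4$, denote by $a_k$ and~$b_k$ the counterclockwise half-twists
about the segments $[0,i^{k-1}]$ and $[i^{k-1},i^k]$, respectively. The $a_k$
generate~$\mathbb B_5$. We need the standard relations, \emph{cf.}~\cite{Se}:
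two half-twists about segments with one common end satisfy the braid relation,
and
\begin{equation}\label{eq.rel}
a_ka_{k+1}=a_{k+1}b_k=b_ka_k,\qquad
\text{$b_k$ commutes with $a_{k+2}$ and $a_{k+3}$}.
\end{equation}
The first relation reflects the following rule. If $P,Q,R$ are the vertices of
a triangle in the counterclockwise order, then the half-twist about $PQ$
followed by that about $PR$ is the counterclockwise rotation of the triangle
through one third of a turn.

\begin{lemma}\label{braid}
The braid $W=(a_2a_4)^2a_1(a_4a_2)^2a_3$ satisfies $W^2=\Delta^2$.
\end{lemma}

\begin{proof}
Let $r=a_1a_2a_3a_4a_1$. By~\eqref{eq.rel},
$$
r=a_2b_1a_3a_4a_1=a_2a_3a_4b_1a_1=a_2a_3a_4a_1a_2,
$$
and likewise $r$ is unchanged by all cyclic shifts of the indices. Hence,
$a_kr=ra_{k+1}$ and $b_kr=rb_{k+1}$. Thus, $r^4$ is central and, comparing the
exponent sums, we get $r^4=\Delta^2$. The same computation, using $b_4$
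and~$b_1$, shows that
$$
q:=a_4a_1a_2a_4=a_1a_2a_4a_1=a_2a_4a_1a_2.
$$
Now, $r=a_2a_4b_3a_1a_2=qb_3$, so that $r^2=qb_3r=qrb_4=q^2b_3b_4$. Furthermore,
$$
q^2=a_2a_4\,(a_1a_2a_4a_1)\,a_2a_4=a_2a_4\,(a_2a_4a_1a_2)\,a_2a_4.
$$
Therefore,
$$
r^2=VU,\qquad\text{where}\quad V=(a_2a_4)^2a_1,\quad U=a_2^2a_4b_3b_4.
$$

Put $s_1=a_2$, $s_2=a_4$, $s_3=b_4$, and $s_4=b_4^{-1}b_3b_4$. These elements
generate~$\mathbb B_5$ and satisfy Artin's relations. (The only one that is not
immediate is $s_2s_4=s_4s_2$; it holds because $b_4a_4b_4^{-1}=a_1$ commutes
with~$b_3$.) One has $U=s_1^2s_2s_3s_4$, and it is a well known consequence of
Artin's relations that the fourth power of this word is central. Hence,
$U^4=\Delta^2$.

Finally, $V=r^2U^{-1}$ and $W=V\cdot r^{-2}Vr^2=r^2U^{-2}r^2$, which gives us
$W^2=\Delta^2r^2U^{-4}r^2=\Delta^2$.
\end{proof}

\begin{proposition}\label{five}
There is an admissible curve $B_5$ of type $(0,5)$. Its real part is a single
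closed curve with eight cusps and eight transversal self-intersections, and
some real fiber meets $B_5$ at five distinct real points.
\end{proposition}

\begin{proof}
For small $\epsilon>0$, consider the two \emph{swallowtails}
$$
S_\pm\colon\quad x=t^3-3\epsilon t,\quad y=\pm(t^4-2\epsilon t^2),
$$
which are perturbations of the curves $y^3=\pm x^4$. Since
$dy/dx=\pm\frac43t$, the critical points $t=\pm\sqrt\epsilon$ of~$x$ are real
ordinary cusps with nonvertical tangents. The only other singular point is the
node $t=\pm\sqrt{3\epsilon}$, with two real branches.

Choose real points $x_1>x_2>\dots>x_8$ and small disjoint disks centered at
them. Over the $k$-th disk, let the curve consist of the following pieces,
written in the local coordinate $\xi=x-x_k$:
$$
\begin{array}{lll}
k=1,5\colon&S_+,&y=1,\ y=-1;\\
k=2,6\colon&y=\frac12\pm\xi,&y=-1,\ y=\pm i;\\
k=3,7\colon&S_-,&y=1,\ y=-1;\\
k=4,8\colon&y=-\frac12\pm\xi,&y=1,\ y=\pm i.
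\end{array}
$$
Here, $\epsilon$ is very small compared to the radii of the disks. Over
$|x|\ge R$, where $R$ is large, take the five sections $y=ax^2$, $a\in Y$.

Let $\mathcal R$ be the space of conjugation invariant five-point sets with
exactly three real points. It is contractible and contains~$Y$; hence, any path
of five-point sets with both ends in~$\mathcal R$ defines an element
of~$\mathbb B_5$. The fibers over the real boundary points of our nine disks
belong to~$\mathcal R$. Join them along the real axis by paths in~$\mathcal R$,
and extend the curve symmetrically to a neighborhood of the axis.

It remains to extend the curve over one disk in the upper half-plane; the lower
half-plane is then filled in by conjugation. The boundary of this disk consists
of two paths from~$R$ to~$-R$. Along the large semicircle, the fiber makes a
full counterclockwise turn, so the braid is~$\Delta^2$. The other path follows
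the real axis and makes a counterclockwise half-turn about each~$x_k$. For
$k=2,6$ this half-turn contributes~$a_1$, and for $k=4,8$ it contributes~$a_3$.
For odd~$k$, the three roots of $y^3=\pm\xi^4$ rotate through two thirds of a
turn. For the sign~$+$, their counterclockwise order is real, upper, lower, and
the contribution is $(a_2a_4)^2$, see~\ref{s.braids}. For the sign~$-$, the
order is real, lower, upper, and the contribution is $(a_4a_2)^2$. Thus, the
second braid is~$W^2$. By Lemma~\ref{braid}, the two braids are equal, and the
curve extends over the disk as a union of five disjoint smooth sections.

The curve $B_5$ obtained is admissible of degree five, with eight cusps and
eight nodes. Its real part consists of three strands running along the real
axis, with the swallowtails inserted in the middle one. The strands are
permuted at $x_2,x_4,x_6,x_8$, and the total permutation $(23)(12)(23)(12)$ is
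a $3$-cycle. Hence, the real part is a single closed curve. Over a real point
$x\ne x_1$ very close to~$x_1$, all five points of~$B_5$ are real and distinct.
They lie on this closed curve, so $C$ is connected. The Riemann--Hurwitz formula
gives $g=0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor.front}}
Apply Lemma~\ref{transfer} to~$B_5$, and assume that an algebraic curve of
bi-degree $(5,5)$ has a smoothly isotopic real part. This closed curve lies in
a single irreducible component, which has sixteen singular points. By the
adjunction formula, the component is the whole curve, and it is rational. Its
normalization is a real map $(f,\bar f)\colon\PP^1\to\Ell$ with $\deg f=5$, and
the eight real cusps account for all critical points of~$f$. By~\cite{EG},
$\bar f$ is the composition of~$f$ and a M\"obius transformation. Then the image
has bi-degree $(1,1)$, a contradiction.
\qed

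\section{Proof of Theorem~\ref{th.genus}}\label{S.all}

In view of Lemma~\ref{transfer}, it suffices to construct admissible curves.

\subsection{}\label{s.tube}
Assume that two real smooth branches of an admissible curve have intersection
index three, \emph{i.e.}, they are $y=m(x)\pm(x-x_0)^3u(x)$ with $u(x_0)\ne0$.
Perturb their union to
$$
(y-m)^2=\bigl((x-x_0)^2-\epsilon\bigr)^3u^2,\qquad\epsilon>0.
$$
The new curve is admissible and has two more real cusps. On the surface~$C$,
two disks are replaced with an annulus. We say that the branches are
\emph{joined by a tube}.

\begin{lemma}\label{plus.one}
If there is an admissible curve of type $(g,d)$, $d\ge2$, then there is one of
type $(g,d+1)$.
\end{lemma}

\begin{proof}
The given curve~$B$ has a cusp, which we can place at the origin:
$x=\pm t^2$, $y=\beta t^2+\gamma t^3+\dots$, with real coefficients and
$\gamma\ne0$. After straightening, $B$ is holomorphic over a disk~$D$ about
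$x=0$. For small real $t\ne0$, the derivative $dy/dx$ is bounded, whereas
$d^2y/dx^2$ and $d^3y/dx^3$ have exact orders $t^{-1}$ and~$t^{-3}$. Hence, the
osculating parabola $Q_t$ meets~$B$ at this point with index exactly three, and
its leading coefficient tends to infinity as $t\to0$. For small~$t$, it is
therefore disjoint from the compact set~$B$ over the complement of~$D$. Thus,
$B\cup Q_t$ is admissible. Join $Q_t$ to~$B$ by a tube.
\end{proof}

Proposition~\ref{five} and Lemma~\ref{plus.one} yield rational curves of all
degrees $d\ge5$. This proves the existence part of Theorem~\ref{th.main}.

\subsection{The case of $d\ge\max\{10,3g+4\}$}
Let $e=[d/2]$, so that $e\ge5$ and $2e\ge3(g+1)$. Take an admissible curve~$B$
of type $(0,e)$ with nodes and cusps only. The real line bundle
$x^*\mathcal O(2)$ on $C\cong\PP^1$ has degree~$2e$. Hence, it has a real
holomorphic section~$s$ with $g+1$ real triple zeros, the other zeros being real
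and simple. Choose the zeros away from the singular fibers and straighten $B$
at the corresponding values of~$x$.

Let $B'$ be the image of the map $(x,y+\epsilon s)\colon C\to N$. For small
$\epsilon>0$, the curves $B$ and~$B'$ meet only at the zeros of~$s$ and near the
singular points of~$B$, where both are holomorphic. Thus, $B\cup B'$ is
admissible. Joining the two spheres by a tube at each triple zero, we obtain a
curve of type $(g,2e)$. If $d$ is odd, apply Lemma~\ref{plus.one}.

\subsection{}\label{s.arrangement}
For the second bound, we regard $B_5$ as a perturbation of five mutually
tangent branches. A \emph{marked arrangement} is a finite set of parabolas
together with a collection of five-element subsets, called \emph{clusters}. The
members of a cluster must share a real contact element (a point and a tangent
line), and distinct clusters must have distinct contact elements. Denote
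by~$\Gamma$ the bipartite graph in which each cluster is connected to its five
members.

\begin{lemma}\label{plug}
If a marked arrangement consists of $d$ parabolas and its graph~$\Gamma$ is
connected, then there is an admissible curve of type $(b_1(\Gamma),d)$.
\end{lemma}

\begin{proof}
The union of the parabolas is admissible. Near the point of tangency of a
cluster, shift its five branches by a common generic small constant. (Two
clusters at the same point have distinct tangents and, hence, no common
members.) After that, no other branch passes through the point of tangency, and
near this point the curve is
$$
y=\ell(x)+\lambda_j(x-x_0)^2,\qquad j=1,\dots,5,
$$
where $\ell$ is real linear and the $\lambda_j$ are real and distinct.

Move to $x=\infty$ a fiber meeting $B_5$ at five distinct real points. After
straightening, $B_5$ coincides with the union of the parabolas
$y=\lambda_jx^2$ for $|x|\ge R$. The image of $B_5\cap\{|x|\le R\}$ under the
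map
$$
(x,y)\mapsto\bigl(x_0+\epsilon x,\ \ell(x_0+\epsilon x)+\epsilon^2y\bigr)
$$
lies in a small neighborhood of the point of tangency and fits the five
branches along its boundary. Substitute it for their part over
$|x-x_0|\le\epsilon R$.

Having done so for all clusters, we get an admissible curve. Its surface~$C$ is
glued from spheres with holes, one for each vertex of~$\Gamma$, along circles,
one for each edge. Hence, $C$ is connected and has genus $b_1(\Gamma)$.
\end{proof}

\subsection{The case of $d\ge45(g^{1/4}+8)^3$}
We use a grid of the kind familiar from incidence geometry, where $4/3$ is the
classical exponent in the lower bound for the number of tangencies of circles,
\emph{cf.}~\cite{W}. We can assume that $g\ge1$. Let
$k=\lceil g^{1/4}\rceil+7$, and consider the $k^4$ clusters
$$
\bigl\{y=2ux+v+a(x-m)^2\bigm|a=0,\pm1,\pm2\bigr\},
$$
where $u,m,v$ are integers, $1\le u,m\le k$, and $1\le v\le k^2$. A member is
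determined by the triple $(a,\,u-am,\,v+am^2)$. For a fixed~$a$, there are at
most $(|a|+1)^2k^3$ such triples, so there are at most $27k^3$ parabolas in all.
Hence, $b_1(\Gamma)>4k^4-27k^3\ge g$.

Build $\Gamma$ cluster by cluster, adding the edges one at a time, and stop as
soon as the first Betti number reaches~$g$. Complete the last cluster with new
parabolas having the same contact element. We obtain a marked arrangement with
$b_1=g$, consisting of $p\le27k^3+4$ parabolas. Its graph has at most $p/5$
components.

In each component, pick a member $y=q(x)$ and add the polynomial
$\lambda(x-\mu)^2-q(x)$ to all members, where the real numbers $\lambda,\mu$ are
generic and chosen independently for each component. Then introduce the new
cluster $\{y=j\lambda(x-\mu)^2\mid 0\le j\le4\}$. All new clusters contain the
zero section. The graph becomes connected, its first Betti number is still~$g$,
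and the number of parabolas is at most
$$
\tfrac85p+1\le45k^3\le45(g^{1/4}+8)^3.
$$
Lemmas~\ref{plug} and~\ref{plus.one} give us a curve of type $(g,d)$. The last
assertion of Theorem~\ref{th.genus} follows, as
$45(g^{1/4}+8)^3\le45\cdot9^3g^{3/4}$ for $g\ge1$ and the case $g=0$ has already
been settled.
\qed

\section{Proof of Theorem~\ref{th.main}}\label{S.small}

It remains to show that there are no extremal curves with $d\le4$.

\subsection{}\label{s.ruling}
Let $B\subset\Ell$ be extremal of type $(g,d)$. The $J$-holomorphic spheres
homologous to a fixed generatrix are the fibers of a smooth fibration
$p\colon\Ell\to S^2$, see M.~Gromov~\cite{G} or~\cite{MS}. By the positivity of
intersections, $p$ restricts to a ramified covering $C\to S^2$ of degree~$d$.
Each cusp is a critical point, and the real cusps exhaust the Riemann--Hurwitz
count. Hence, there are no other cusps, and no branch of~$B$ is tangent to a
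fiber. By the adjunction formula, the number of nodes is
$$
n=(d-1)(d-3)-3g.
$$
Thus, for $d\le4$, the type is $(0,3)$, $(0,4)$, or $(1,4)$.

\subsection{The case of $d=3$}
We use the formula of complex orientations on the ellipsoid,
\emph{cf.}~V.~I.~Zvonilov~\cite{Z}. Let $B'$ be a nonsingular real
pseudo-holomorphic curve of bi-degree $(d,d)$ divided by its real part into
halves~$B'_\pm$. Assign integers $\iota(U)$ to the components~$U$ of
$\Ell_\RR\smallsetminus B'$ so that $Z=B'_+-\sum\iota(U)U$ is a cycle. Then
\begin{equation}\label{eq.orient}
2\sum\iota(U)^2\chi(U)-\Bigl(\sum\iota(U)\chi(U)\Bigr)^2=d^2.
\end{equation}
Indeed, the bi-degree $(a,b)$ of~$Z$ satisfies $a+b=d$. Since $J$ identifies the
tangent and normal bundles of~$\Ell_\RR$, Rokhlin's computation of the
intersection indices gives
$a^2+b^2=-Z\cdot\conj_*Z=\sum\iota^2\chi$ and
$\pm(a-b)=Z\cdot[\Ell_\RR]=\sum\iota\chi$.

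An extremal curve of type $(0,3)$ has no nodes, and its real part is a Jordan
curve with four cusps. Perturb each cusp to a small loop and smooth the four
nodes according to the orientation. The result is a dividing curve~$B'$ whose
real part is the Jordan curve and four small ovals. Let $\iota=0$ and $\iota=1$
in the regions adjacent to the Jordan curve from the outside and inside,
respectively, and let $j$ be the number of small ovals inside it. Then
$\iota=2$ in the inner small ovals and $\iota=-1$ in the outer ones. The left
hand side of~\eqref{eq.orient} equals $2(5+2j)-(2j-3)^2$. For $j=0,\dots,4$, it
takes the values $1,13,17,13,1$, and none of them is~$9$.

\subsection{The case of $d=4$}\label{s.four}
Now $g\le1$, and $B$ has $6+2g$ cusps and $3-3g$ nodes. We follow the
lattice-theoretic approach of~\cite{DE,D}. The Riemann--Roch theorem used
in~\cite{DE} is replaced with Lemma~\ref{weight}, and the case $g=0$, which is
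referred to~\cite{EG} in both papers, is treated in~\ref{s.end}.

Let $X\to\Ell$ be the double covering ramified at~$B$, let $\tX$ be its minimal
resolution, and let $E\subset\tX$ be the exceptional divisor. The map~$p$ turns
$\tX$ into a fibration whose generic fiber~$F$ is a torus. By~\ref{s.ruling},
its monodromy relation has the form
\begin{equation}\label{eq.monodromy}
\prod t_{\delta_i}^{m_i}=1,\qquad\sum m_i=3(6+2g)+2(3-3g)=24.
\end{equation}
Here, $t_\delta$ is the transvection of $H_1(F)$ along a vanishing
cycle~$\delta$, and there is one factor for each singular point of~$B$, with
$m_i=3$ for a cusp and $m_i=2$ for a node. The resolution~$\tX$ is
diffeomorphic to the smoothing of~$X$, which is a genus one Lefschetz fibration
with $24$ critical points. Hence, $\tX$ is diffeomorphic to a $K3$-surface,
see~\cite{Mo}, and $L=H_2(\tX)$ is an even unimodular lattice with inertia
indices $(3,19)$.

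The components of~$E$ and the pull-backs $h_1,h_2$ of the generatrices span a
sublattice
$$
S=(6+2g)\bA_2\oplus(3-3g)\bA_1\oplus\langle h_1,h_2\rangle,\qquad
h_i^2=0,\quad h_1\cdot h_2=2.
$$
Its orthogonal complement $T$ has rank $5-g$. The $3$-primary part of the
discriminant group $\discr S=S^*/S$ is $\FF_3^{6+2g}$, with one coordinate for
each cusp and with the form $\frac13\sum u_iv_i\bmod\ZZ$. Let $\CK$ be the
subgroup of those elements that are represented by vectors of~$L$. According to
V.~V.~Nikulin~\cite{N}, $\CK$ is isotropic and the $3$-primary part~$\CT$ of
$\discr T$ is canonically anti-isometric to $\CK^\perp/\CK$.

\begin{lemma}\label{weight}
Each nonzero element of~$\CK$ has exactly six nonzero coordinates.
\end{lemma}

\begin{proof}
Consider an element with $w>0$ nonzero coordinates. It defines a class in the
kernel of $H_2(E;\FF_3)\to H_2(\tX;\FF_3)$ and, by duality, a homomorphism
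$\theta\colon H_1(\tX\smallsetminus E)\to\FF_3$ that is nontrivial on the links
of exactly $w$ singular points of~$X$, all of them over cusps. The first
homology of each link is generated by the vanishing cycle. Hence,
$\theta(\delta_i)\ne0$ precisely for these $w$ cusps.

The kernel $\Lambda$ of~$\theta$ in $H_1(F)$ is a monodromy invariant subgroup
of index three, and one third of the intersection form is unimodular on it.
Write $t'$ for the transvections of~$\Lambda$ with respect to this form. If
$\theta(\delta)=0$, then $\delta$ is primitive in~$\Lambda$ and
$t_\delta=(t'_\delta)^3$. Otherwise, $3\delta$ is primitive in~$\Lambda$ and
$t_\delta^3=t'_{3\delta}$. Thus, on~$\Lambda$, relation~\eqref{eq.monodromy} has
length $w+3(24-3w)$.

On the other hand, the length does not depend on the lattice. Indeed, lift each
factor along its unipotent one-parameter subgroup to the universal covering of
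$\mathit{SL}(H_1(F;\RR))$. The product of the lifts is an element of
$\pi_1(\mathit{SL}_2(\RR))=\ZZ$, and the length is twelve times this element:
the preimage of $\mathit{SL}_2(\ZZ)$ is the braid group on three strands, the
lifted transvections are half-twists, and $\pi_1$ is generated by a braid of
exponent sum~$12$. Therefore, $72-8w=24$ and $w=6$.
\end{proof}

\subsection{}\label{s.real}
The involution $\conj$ lifts to two involutions of~$\tX$, which differ by the
deck translation. Let $c$ be one of them, and let $L^\pm$ and $T^\pm$ be the
eigenlattices of~$c_*$. The positive inertia indices of $L^+$ and~$L^-$ are $1$
and~$2$, respectively; this follows from the $G$-signature and Lefschetz
theorems, see~\cite[\S5]{D}. Since $h_1+h_2\in L^-$, each of~$T^\pm$ has exactly
one positive square. The $3$-primary parts of $\discr T^\pm$ are the
$(\pm1)$-eigenspaces of~$c_*$ in~$\CT$.

At each cusp, $c$ either preserves both exceptional curves or interchanges
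them. Accordingly, it acts on the corresponding coordinate of~$\FF_3^{6+2g}$ by
$-1$ or by~$+1$. Replacing $c$ with the other lift reverses all these signs.

\begin{lemma}\label{ranks}
The lift $c$ can be chosen to preserve all exceptional curves over the cusps.
For this choice, $g=0$, $\rank T^+=1$, $\rank T^-=4$, and the $3$-primary part
of $\discr T^-$ is $\CT\cong\FF_3^4$.
\end{lemma}

\begin{proof}
Let $k=\dim\CK$. Since $6+2g-2k=\dim\CT\le\rank T=5-g$, one has $k\ge g+1$. Let
$m\le6+2g$ be the number of coordinates that do not vanish identically
on~$\CK$. Counting the nonzero coordinates of all elements of~$\CK$ in two ways,
we get $6(3^k-1)=2\cdot3^{k-1}m$, \emph{i.e.}, $m=9-3^{2-k}$. Hence, $k=g+1$,
$m=6+2g$, and $\dim\CT=4$.

The group $\CK$ is the sum of the two eigenspaces of~$c_*$, which are supported
on disjoint sets of coordinates. As there are fewer than twelve coordinates,
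Lemma~\ref{weight} implies that one eigenspace is trivial. Since $m=6+2g$, all
signs in~\ref{s.real} are equal, and we can make them~$-1$. Then $c_*=-1$
on~$\CT$, so that $\rank T^-\ge4$. It remains to recall that $\rank T^+\ge1$ and
$\rank T=5-g$.
\end{proof}

\subsection{End of the proof}\label{s.end}
Now $B$ is rational, with six cusps and three nodes. Let $s\le1$ be the number
of pairs of conjugate nodes. The invariant part of~$S$ has rank $1+s$: it is
spanned by $h_1-h_2$ and one vector for each such pair. Hence, $\rank L^+=2+s$.

Assume that $s=1$. By the Lefschetz theorem,
$\chi(\tX_\RR)=2\rank L^+-20=-14$. Let
$\Ell_+\subset\Ell_\RR\smallsetminus B$ be the nonempty open set covered
by~$\tX_\RR$. The resolution replaces the point over each cusp with a wedge of
two circles, and the point over the real node with a circle or the empty set.
Therefore,
$$
\chi(\tX_\RR)=2\chi(\Ell_+)+\chi(B_\RR)-13.
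$$
If the real node has real branches, then $\chi(B_\RR)=-1$ and $\Ell_+$ is a
union of disks. If it is solitary, then $\chi(B_\RR)=1$ and $\Ell_+$ is a disk
with at most one puncture. In both cases $\chi(\tX_\RR)\ge-12$, a
contradiction.

Assume that $s=0$. Then $L^+$ is an even hyperbolic lattice of rank two whose
discriminant group is annihilated by~$2$. Its determinant is $-1$ or~$-4$, so
that $|\det L^-|=|\det L^+|$ is a square. The lattice~$L^-$ is a finite index
extension of
$$
6\bA_2\oplus3\bA_1\oplus\langle h_1+h_2\rangle\oplus T^-,\qquad(h_1+h_2)^2=4,
$$
and $T^-$ has inertia indices $(1,3)$. Hence, $\det T^-$ is $-2$ times a square.
By Lemma~\ref{ranks}, the form of~$T^-$ is three times an integral form~$T'$
with $\det T'$ prime to~$3$. Thus, $\det T'\equiv-2\equiv1\bmod3$. Regarded as a
form with values in $\frac13\ZZ/\ZZ=\FF_3$, the form on~$\CT$ is $T'\bmod3$, so
its determinant is~$1$.

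On the other hand, the space $\FF_3^6$, of determinant~$1$, is the orthogonal
sum of $\CK^\perp/\CK$ and a hyperbolic plane, of determinant~$-1$. Hence,
$\CK^\perp/\CK$ has determinant~$-1$. In dimension four, an anti-isometry
preserves the determinant, and we have a contradiction again.
\qed

\begin{remark}
In~\cite{DE,D}, all real cusps are taken to contribute to the same
eigenlattice~$L^-$. In general, the two possibilities of~\ref{s.real} correspond
to the two colors, in the chessboard coloring of $\Ell_\RR\smallsetminus B$, of
the region into which the cusp points. For $d=4$, only one of them can occur by
Lemma~\ref{ranks}. The curve~$B_5$ has four cusps of each kind: there are two
real sheets above a cusp of~$S_+$ and one above a cusp of~$S_-$. For this
reason, we have not used the bound of~\cite{D} in the pseudo-holomorphic
setting.
\end{remark}

\end{document}
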